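\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Ho}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\df}{def}

\title{Maximal distance minimizers crystallize into stripes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximal distance minimizer is a shortest connected set whose closed $r$-neighbourhood contains a given compact set $M\subset\R^2$. Its structure at scales far below $r$ is known. We describe it at all scales above $r$, when $M$ is an arbitrary region with boundary of finite length.

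We prove that minimizers have long-range order. For every $h\ge r$, outside a set of area $O(h)$ a minimizer is close to a family of parallel lines at distance $2r$, whose direction is constant on each square of side $h$. The constants do not depend on $r$, and the same estimate holds in the interior of any compact set. As $r\to0$, the directions converge strongly along subsequences to a line field with finite entropy production for the unoriented eikonal equation.

As an application, for regions of positive reach the minimal length exceeds $|M|/2r$ by a term of exact order one, unless $M$ is a tube. The proofs rest on exact conservation laws for triangles of equal circumradius.
\end{abstract}

\section{Introduction}

Fix a nonempty compact set $M\subset\R^2$ and a number $r>0$. A compact connected set $\Sigma$ is \emph{admissible} for $M$ if
\[
\max_{y\in M}\dist(y,\Sigma)\le r .
\]
An admissible set of least length $\Ho(\Sigma)$ is a \emph{maximal distance minimizer}, and its length is denoted by $L_r(M)$. Write $|M|$ for the area of $M$ and $B_t(X)$ for the open $t$-neighbourhood of a set $X$. The following facts are known.
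\begin{itemize}
\item[(a)] Minimizers exist and contain no loops \cite{MPS,PS}.
\item[(b)] A minimizer is a finite union of arcs with one-sided tangents, which meet at angles of at least $2\pi/3$ (Teplitskaya \cite{Tep}).
\item[(c)] Every compact connected set satisfies (see \cite{MT,Til,BCT})
\begin{equation}\label{tube}
|\overline{B_t(\Sigma)}|\le 2t\,\Ho(\Sigma)+\pi t^2\qquad(t>0).
\end{equation}
Together with a comb of parallel segments, this gives $L_r(M)\sim|M|/2r$ as $r\to0$ for a region $M$ with piecewise smooth boundary.
\item[(d)] Minimizers have been found for several thin sets, such as a large circle or the $r$-neighbourhood of a smooth arc; see the survey \cite{CT}. Their asymptotics when $M$ is a curve are studied in \cite{ACMN}.
\end{itemize}

The problem comes from the design of a network serving a whole city \cite{BOS}, so the basic case is that of a region much larger than $r$. The facts above do not tell what the network looks like in that case. Property (b) concerns arbitrarily small neighbourhoods of a point. The asymptotics in (c) is shared by very disordered networks: one may cut $M$ into squares of side $\sqrt r$ and fill each square with parallel segments of an arbitrary direction.

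Theorem~\ref{main} shows that minimizers are ordered. Suppose that $\partial M$ lies in a connected compact set of finite length. Then:
\begin{itemize}
\item[(i)] $L_r(M)=|M|/2r+O(1)$. This part is elementary.
\item[(ii)] For every $h\ge r$, outside a set of area $O(h)$ a minimizer is locally close to parallel lines at distance $2r$, and one direction serves a whole square of side $h$. The bound is uniform in $r$, so the order extends across a number of stripes comparable to $1/r$.
\item[(iii)] As $r\to0$, the direction fields are strongly precompact in $L^1$. Their limits satisfy the conservation laws of the unoriented eikonal equation up to finite measures.
\end{itemize}
Corollary~\ref{interior} gives (ii), with constants independent of $M$, in every disc contained in an arbitrary compact set $M$. Theorem~\ref{second} shows that for regions of positive reach the remainder in (i) stays away from zero precisely when $M$ is not a tube.

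Results of this type are known for the Aviles--Giga functional: see \cite{ADM,DKMO} for compactness and \cite{JOP} for states of zero energy. The closest works are those of Goldman, Merlet, Pegon and Serfaty \cite{GMPS} on its unoriented version, and of Peletier and Veneroni \cite{PV}, who derived stripes and tubular domains from a model of block copolymers. We use the trigonometric entropies of \cite{GMPS} and their quartic coercivity. In Theorem~\ref{second} we also use the structure theorem of \cite{GMPS}. The estimate of differences by a div--curl identity follows \cite{GP,GL,GMPS}.

Our problem has no curvature term, and the competitors are arbitrary connected sets. The main task is therefore to show that length alone controls the entropies. We do this on a Delaunay triangulation, in two steps. First, a strengthening of \eqref{tube} forces most triangles to be thin and to have circumradius close to $r$. Second, each entropy has a discrete counterpart which is conserved \emph{exactly} by every triangle of circumradius $r$. This conservation is a form of the familiar train track property of isoradial graphs \cite{KS}.

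We do not determine whether $L_r(M)-|M|/2r$ has a limit. We also make no claim about higher dimensions, or about the related average distance problem of \cite{BOS,MT}.

Section~\ref{back} recalls the background, and Section~\ref{not} fixes the notation. Section~\ref{res} contains the main theorems, followed by the lemmas used in their proofs.

\subsection{Delaunay triangulations and line fields}\label{back}

Let $P$ be a finite set with no three points on a line and no four on a circle. A triangle with vertices in $P$ is a \emph{Delaunay triangle} if its open circumdisc misses $P$. These triangles triangulate the convex hull of $P$. If $p,q\in P$ and the closed disc with diameter $[pq]$ contains no other point of $P$, then $[pq]$ is called a \emph{Gabriel edge}. Every Gabriel edge is an edge of the Delaunay triangulation \cite{BCKO}.

We identify $\R^2$ with $\mathbb C$ and encode an unoriented direction $\pm u$ by $w=u^2\in\Sone$. For an open set $U$ and a measurable field $w\colon U\to\Sone$ define the distributions
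\begin{equation}\label{mu}
\mu_n[w]=(n+1)\,\partial_{\bar z}(w^n)+n\,\partial_z(w^{n+1}),\qquad n\ge1 .
\end{equation}
For smooth $w=u^2$ they vanish exactly when $w$ is constant along the lines of direction $u$. This is the eikonal equation: it says that $u$ is normal to a family of equidistant curves.

The distribution $4\mu_n[w]$ is the production of the entropy $\Phi^{2n+1}$ of \cite{GMPS}. By Fourier expansion, these entropies, their conjugates and the constants span a dense subspace of the even entropies. Hence \cite[Theorem 1.2]{GMPS} contains the following statement.

\begin{theorem}[Goldman--Merlet--Pegon--Serfaty]\label{gmps}
Let $U$ be a bounded domain and let $\mu_n[w]=0$ in $U$ for all $n\ge1$. Then there is a locally finite set $S\subset U$ such that $w$ is locally Lipschitz in $U\setminus S$. If $x\in U\setminus S$ and $w(x)=u^2$, then $w$ is constant on the component of $(x+\R u)\cap(U\setminus S)$ containing $x$.
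\end{theorem}

\section{Notations and definitions}\label{not}

We write $d_X=\dist(\cdot,X)$ and $\Per X=\Ho(\partial X)$. The letter $C$ denotes absolute constants, and subscripts indicate dependence on parameters. The \emph{reach} of a compact set is the supremum of those $t$ for which every point within distance $t$ of the set has a unique nearest point in it. For the standard properties of sets of positive reach see \cite{Fed}.

\begin{definition}
The \emph{excess} of a set $\Sigma$ admissible for $M$ is $e(\Sigma)=\Ho(\Sigma)-|M|/2r$. Its \emph{direction field} is the complex square $(\nabla d_\Sigma)^2$, which is defined almost everywhere and takes values in $\Sone$.
\end{definition}

By \eqref{tube} we always have $e(\Sigma)\ge-\pi r/2$.

\begin{definition}
Let $0<\eps<1$ and $w=u^2\in\Sone$. The set $\Sigma$ is \emph{$(\eps,w)$-striped at $x$} if there is a union $\Lambda$ of lines orthogonal to $u$, with consecutive lines at distance $2r$, such that
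\[
|d_\Sigma-d_\Lambda|\le\eps r\quad\text{in }B_{r/\eps}(x).
\]
\end{definition}

\begin{definition}
A \emph{body} is a compact region bounded by finitely many disjoint simple closed $C^1$ curves. A body $M$ is a \emph{tube} if $\partial M$ is $C^{1,1}$ and, for some $a>0$, the inward normal segments of length $a$ have union $M$ and meet only at their inner endpoints.
\end{definition}

Discs, annuli and thin neighbourhoods of simple $C^{1,1}$ curves are tubes. Polygons and noncircular ellipses are not.

\begin{definition}
Let $T$ be a triangle with sides $a\le b\le c$ and circumradius $R\le1$. Put
\[
\eta(T)=a^2+2-b,\qquad \df T=\frac{|T|\,\eta(T)}{R},
\]
and let $w_T$ be the square of a unit normal to a shortest side of $T$.
\end{definition}

Since $b\le2R$, we have $2(1-R)\le\eta(T)\le6$. The number $\eta(T)$ is small exactly when $T$ is close to a diameter of a unit circle and has a short side. Finally, put
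\[
\Omega_n(w)=(n+1)\,w^n\,dz-n\,w^{n+1}\,d\bar z,\qquad\text{so that}\qquad d\,\Omega_n(w)=-\mu_n[w]\,dz\wedge d\bar z .
\]

\section{Results}\label{res}

Both theorems follow from the next estimate and its corollary, which are proved in Section~\ref{lemmas}. Neither requires minimality.

\begin{proposition}\label{key}
Let $N$ be a body with $k$ boundary curves and reach greater than $r$. Let $\Sigma\subset N$ be admissible for $N$ and have finite length. Put $E=e(\Sigma)+4kr$ and $E'=E+\Per N$. For every $\eps\in(0,1)$ there are a measurable function $w\colon\R^2\to\Sone\cup\{0\}$, with $|w|=1$ on $N$ and $w=0$ outside $B_{2r}(N)$, and complex $1$-forms $\omega_n$, $n\ge1$, such that:
\begin{enumerate}
\item $\int|\omega_n-\Omega_n(w)|\le C_nrE$ and $|d\omega_n|(\Int N)\le C_nE$;
\item $\int|w(x+y)-w(x)|^4\,dx\le C(|y|+r)E'$ for all $y\in\R^2$;
\item $\Sigma$ is $(\eps,w(x))$-striped at every $x\in N$ outside a set of area at most $C_\eps rE'$.
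\end{enumerate}
\end{proposition}

\begin{corollary}\label{limit}
Let $N_j,\Sigma_j,r_j$ be as in Proposition~\ref{key}, with $r_j\to0$ and $E_j'\le K$. Suppose that the $N_j$ are uniformly bounded and contain a fixed open set $U$. Then a subsequence of the direction fields of $\Sigma_j$ converges in $L^1(U)$ to a field $w\colon U\to\Sone$, and
\[
|\mu_n[w]|(U)\le C_n\limsup_j E_j,\qquad \int_{U\cap(U-y)}|w(x+y)-w(x)|^4\,dx\le CK|y| .
\]
\end{corollary}

\subsection{The main theorems}

\begin{theorem}\label{main}
Let $M\subset\R^2$ be a compact set whose boundary lies in a connected compact set of length at most $\lambda$, and let $0<r\le\lambda$.
\begin{itemize}
\item[(i)] Every minimizer $\Sigma$ satisfies $-\pi r/2\le e(\Sigma)\le\lambda$.
\item[(ii)] Let $\Sigma$ be a minimizer, or any admissible set with $e(\Sigma)\le\lambda$. For every $\eps\in(0,1)$ and every square grid of mesh $h\ge r$, one can assign to each square $Q$ a direction $w_Q\in\Sone$ so that
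\[
\sum_Q\bigl|\{x\in M\cap Q:\ \Sigma\text{ is not $(\eps,w_Q)$-striped at }x\}\bigr|\le C_\eps\lambda h .
\]
\item[(iii)] Let $\Sigma_j$ be such sets for radii $r_j\to0$. Then a subsequence of their direction fields converges in $L^1(M)$ to a field $w\colon M\to\Sone$. Each $\mu_n[w]$ is a measure in $\Int M$ of mass at most $C_n\lambda$, and
\[
\int_{M\cap(M-y)}|w(x+y)-w(x)|^4\,dx\le C\lambda|y|\qquad\text{for all }y\in\R^2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma\supset\partial M$ be a connected compact set of length at most $\lambda$.

(i) The lower bound is \eqref{tube}. By averaging over vertical shifts, there is a family $\Lambda$ of horizontal lines at distance $2r$ with $\Ho(\Lambda\cap M)\le|M|/2r$. The set $\Gamma\cup(\Lambda\cap M)$ is compact and connected. It is admissible, because the vertical segment from a point of $M$ to the nearest line either stays in $M$ or meets $\Gamma$. This gives the upper bound.

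(ii) Let $N$ be the closed disc of radius $3\lambda$ centred at a point of $\Gamma$. The set $M$ lies in the concentric disc of radius $\lambda$. Projecting $\Sigma$ onto $N$ does not increase its length or change $d_\Sigma$ near $M$. Only the values of $d_\Sigma$ on $M$ will be used, so we assume $\Sigma\subset N$.

Add to $\Gamma$ two segments joining it to $\Sigma$ and to $\partial N$, and call the result $\Gamma'$. We can ensure $\Ho(\Gamma')\le5\lambda$. Choose horizontal lines $\Lambda$ at distance $2r$ with $\Ho(\Lambda\cap(N\setminus M))\le|N\setminus M|/2r$. As in (i), the set
\[
\Sigma'=\Sigma\cup\Gamma'\cup\partial N\cup(\Lambda\cap(N\setminus M))
\]
is admissible for $N$, and its excess is at most $C\lambda$. If $x\in M$ and $d_{\Gamma'}(x)>r/\eps+r$, then $B_{r/\eps}(x)\subset M$ and $d_{\Sigma'}=d_\Sigma$ in this disc. By \eqref{tube}, the other points of $M$ form a set of area at most $C_\eps\lambda r$. So it is enough to prove the estimate for $\Sigma'$.

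Since $|M|\le\pi\lambda^2$, we may assume $h\le\lambda$. Then all squares meeting $M$ lie in $N$. Apply Proposition~\ref{key} to $N$, $\Sigma'$ and $\eps/2$; here $E'\le C\lambda$. Summing over the squares that meet $M$, we get from item 2
\[
\sum_Q\frac1{h^2}\int_Q\int_Q|w(x)-w(x')|^4\,dx\,dx'\le\frac1{h^2}\int_{|y|\le2h}\int|w(x+y)-w(x)|^4\,dx\,dy\le C\lambda h .
\]
Hence there are $w_Q\in\Sone$ with $\sum_Q\int_Q|w-w_Q|^4\le C\lambda h$. By Chebyshev's inequality and item 3, outside a set of area $C_\eps\lambda h$ we have both that $|w(x)-w_Q|\le\eps^2/2$ and that $\Sigma'$ is $(\eps/2,w(x))$-striped at $x$. At such a point, rotate the corresponding lines about $x$ to the direction $w_Q$. This changes their distance function in $B_{r/\eps}(x)$ by at most $\eps r/2$. Thus $\Sigma'$ is $(\eps,w_Q)$-striped at $x$.

(iii) Apply Corollary~\ref{limit} to the sets $\Sigma_j'$ with $U=\Int N$. On $M$, the direction fields of $\Sigma_j$ and $\Sigma_j'$ agree outside a set of area at most $C\lambda r_j$.
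\end{proof}

\begin{corollary}\label{interior}
Let $\Sigma$ be a minimizer for an arbitrary compact set $M$, and let $B\subset M$ be a closed disc of radius $\rho\ge r$. Then the estimate of Theorem~\ref{main}(ii) holds with $B$ in place of $M$ and $\rho$ in place of $\lambda$.
\end{corollary}

\begin{proof}
Replace $\Sigma\cap B$ by $\partial B$ together with the horizontal chords from the proof of (i). The result is admissible for $M$, so $\Ho(\Sigma\cap B)\le|B|/2r+2\pi\rho$. Now consider $(\Sigma\cap B)\cup\partial B$, adding a segment of length at most $r$ if $\Sigma$ misses $\partial B$. This set is admissible for $B$ and has excess at most $14\rho$. It agrees with $\Sigma$ at the points of $B$ farther than $r$ from $\partial B$. Apply Theorem~\ref{main}(ii) to it, and discard a boundary layer of area $C_\eps\rho r$.
\end{proof}

\begin{theorem}\label{second}
Let $M$ be a compact set of positive reach which is the closure of a connected open set. Then
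\[
\liminf_{r\to0}\Bigl(L_r(M)-\frac{|M|}{2r}\Bigr)=0
\]
if and only if $M$ is a tube. Otherwise this difference lies between two positive constants for all small $r$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ such that $3\delta$ is less than the reach of $M$. The set $\partial M$ is the image of $\partial B_\delta(M)$ under the Lipschitz nearest point map, so it is a finite union of rectifiable curves. By Theorem~\ref{main}(i), the difference is bounded and its lower limit is nonnegative. It remains to prove the equivalence.

Let $M$ be a tube with normal segments of length $a$, and let $r=a/2m$ with $m\to\infty$. Apply Lemma~\ref{spiral} to each boundary curve. Since $M$ is connected, the resulting sets can be joined by a bounded number of segments of length at most $2r$. We obtain admissible sets whose excess tends to zero.

Conversely, let $\Sigma_j$ be minimizers for radii $r_j\to0$, with $e(\Sigma_j)\to0$.

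\emph{Step 1: extension across the boundary.} By \eqref{tube}, $|B_{r_j}(\Sigma_j)\setminus M|=o(r_j)$. If the connected set $\Sigma_j$ has a point at distance $s$ from $M$, then $B_{r_j}(\Sigma_j)\setminus M$ contains at least $s/2r_j-2$ disjoint discs of radius $r_j$. Hence $\max_{\Sigma_j}d_M\to0$.

Choose $a_j\in[\delta,\delta+2r_j]$ to be a multiple of $2r_j$, and put $N_j=\overline{B_{a_j}(M)}$. For large $j$ these are $C^{1,1}$ bodies of reach at least $\delta$. Their curvature, perimeter and number of boundary curves are uniformly bounded. Their inward normal segments of length $a_j$ fill $N_j\setminus M$ and meet only on $\partial M$.

Apply Lemma~\ref{spiral} to each boundary curve of $N_j$, and join each resulting set to $\Sigma_j$ by a segment of length at most $2r_j$ near $M$. We obtain sets $\Sigma_j'\subset N_j$, admissible for $N_j$, whose excess tends to zero. Corollary~\ref{limit} gives a field $w$ on $U=B_\delta(M)$ with $\mu_n[w]=0$ for all $n$. Apart from sectors of vanishing width, the added curves are level curves of $d_M$. Therefore $w=(\nabla d_M)^2$ in $U\setminus M$. Let $S$ be the countable set given by Theorem~\ref{gmps}.

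\emph{Step 2: identification of $w$.} Put $\varrho=d_{\partial M}$. Let $x\in\Int M$ and let $y\in\partial M$ be a nearest point. There is an exterior disc of radius $3\delta$ touching $M$ at $y$, and it must be tangent to $B_{\varrho(x)}(x)$. So the continuation of $[xy]$ beyond $y$ is an outward normal. Let $I_x$ be the segment $[xy]$ continued by $\delta/2$. If $I_x$ misses $S$, then Theorem~\ref{gmps}, applied at the outer end of $I_x$, shows that $w(x)$ is the direction of $I_x$.

A given point $z$ can lie on $I_x\setminus\{x\}$ only for $x$ on a single line. Indeed, if $z\ne y$, then $y$ is the only point of $\partial M$ nearest to $z$. If $z=y$, the line is determined by any exterior disc at $z$. Since $S$ is countable, $w=(\nabla\varrho)^2$ almost everywhere in $\Int M$.

\emph{Step 3: $M$ is a tube.} Let $X$ be the medial axis, that is, the set of points of $\Int M$ with at least two nearest boundary points. Let $x\in X\setminus S$ and let $y$ be one of its nearest points. Each point $x'$ of the open segment from $x$ to $y$ has $y$ as its only nearest point. Hence $(\nabla\varrho)^2$ tends at $x'$ to the direction of $[xy]$, and this direction equals $w(x')$ if $x'\notin S$. By continuity it also equals $w(x)$. So all nearest points of $x$ lie on one line through $x$, and $x$ is the midpoint of two of them.

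We use two known facts. The medial axis of a bounded open set is homotopy equivalent to that set \cite{Lie}, so $X$ is connected. In the plane, the values taken by a distance function at points lying in the convex hull of their nearest points form a null set \cite{Fer,Fu}. Thus $\varrho(X)$ is a connected null set, that is, a single number $a$. Every maximum point of $\varrho$ in $M$ belongs to $X$, so $a=\max_M\varrho$.

Consequently, every point of $M$ with $0<\varrho<a$ has a unique nearest boundary point. By \cite[Theorem 4.8(6)]{Fed}, the segment from that boundary point continues to minimize distance until $\varrho=a$. Passing to limits, we find an interior disc of radius $a$ touching $\partial M$ at each of its points. Together with the exterior discs, this shows that $\partial M$ is $C^{1,1}$. The inward normal segments of length $a$ cover $M$ and meet only at their inner endpoints.
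\end{proof}

\subsection{Lemmas}\label{lemmas}

In Lemmas~\ref{triangle}--\ref{stripes} the unit of length is $r=1$.

\begin{lemma}\label{triangle}
There are a constant $c_0>0$ and a nondecreasing function $f$ with $0\le f(t)\le t$ such that every triangle $T$ with sides $a\le b\le c$ and circumradius $R\le1$ satisfies
\[
f(a)+f(b)-f(c)\ge|T|+c_0\df T .
\]
\end{lemma}

\begin{proof}
Write $A=|T|$, and let $\alpha,\beta,\gamma$ be the angles opposite to $a,b,c$. For $0<\rho\le1$ put
\[
f_\rho(t)=\int_0^t\sqrt{\Bigl(1-\frac{s^2}{4\rho^2}\Bigr)_+}\,ds,\qquad \Delta_\rho=f_\rho(a)+f_\rho(b)-f_\rho(c).
\]
The function $f_\rho(t)=\rho f_1(t/\rho)$ is concave and nondecreasing, and it equals $\rho\pi/2$ for $t\ge2\rho$. Also $f_1(2\sin\phi)=\phi+\frac12\sin2\phi$ for $0\le\phi\le\pi/2$. Recall that $A=\frac12(\sin2\alpha+\sin2\beta+\sin2\gamma)$ when $R=1$.

\emph{Step 1: $\rho=1$.} Fix $a,b$ and let $\gamma$ vary, with no restriction on $R$. Write $c=2\sin\phi$, with $\phi=\pi/2$ if $c\ge2$. Since $dc/d\gamma=2A/c$, the function $H(\gamma)=A+f_1(c)$ has derivative $A(\cot\gamma+\cot\phi)$. So $H$ increases until $\gamma+\phi=\pi$ and decreases afterwards.

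If $a^2+b^2\le4$, then at the maximum $c=2\sin\gamma$. There $R=1$ and $\phi=\alpha+\beta$, whence $H=f_1(a)+f_1(b)$. After scaling we obtain
\begin{equation}\label{small}
\Delta_\rho\ge A/\rho\quad\text{whenever}\quad a^2+b^2\le4\rho^2,
\end{equation}
with equality for right triangles with hypotenuse $2\rho$.

If $a^2+b^2>4$ and $R\le1$, the triangle is acute. Increase $\gamma$ until $R=1$. This happens before $\gamma=\pi/2$, so $H$ increases. The new triangle satisfies $f_1(a)+f_1(b)+f_1(c)=\pi+A$, so for it $\Delta_1-A=\pi-2f_1(c)>0$. Therefore, for all triangles with $R\le1$,
\begin{equation}\label{one}
\Delta_1\ge A,\quad\text{with strict inequality if }a^2+b^2>4 .
\end{equation}

\emph{Step 2: $\rho=5/6$.} The ratio $f_\rho(t)/t=\int_0^1\sqrt{1-s^2t^2/4\rho^2}\,ds$ is a concave function of $t^2\in[0,4\rho^2]$, with end values $1$ and $\pi/4$. Hence
\begin{equation}\label{chord}
f_\rho(t)\ge t-0.078\,t^3\qquad(0\le t\le2\rho).
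\end{equation}
We claim that
\begin{equation}\label{mid}
\Delta_\rho\ge1.01\,A\quad\text{if }a\le\sqrt2\text{ and }b\le2\rho .
\end{equation}
By \eqref{small} we may assume $b\ge b_0=\sqrt{4\rho^2-a^2}$. We have
\[
\Delta_\rho-1.01\,A\ge f_\rho(a)+f_\rho(b)-\frac{\rho\pi}2-1.01\,\frac{ab}2 ,
\]
and the right side is concave in $b\in[b_0,2\rho]$. At $b_0$ it is nonnegative by the equality case of \eqref{small}. At $2\rho$ it equals $f_\rho(a)-1.01\rho a$, which is at least $(0.844-0.842)a$ by \eqref{chord}. This proves \eqref{mid}.

If $b\ge2\rho$, then $\Delta_\rho=f_\rho(a)$. If moreover $a^2+b^2\le4$, then $A\le ab/2\le a-a^3/8<f_\rho(a)$. Together with \eqref{mid}, this gives
\begin{equation}\label{strict}
\Delta_\rho>A\quad\text{if }a^2+b^2\le4 .
\end{equation}

Next let $b\ge2\rho$ and let $a$ be small. Then $\Delta_\rho=a-0.06a^3+O(a^5)\ge a-0.061a^3$. The height of $T$ over the side $a$ is at most $R+\sqrt{R^2-a^2/4}\le2-a^2/8$, so $A\le a-a^3/16$. Combining this bound and $A\le ab/2$ with weights $0.99$ and $0.01$, we get
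\[
\Delta_\rho-A\ge0.0008\,a^3+0.005\,a(2-b).
\]
Since $A\le a$, this and \eqref{mid} give $a_0>0$ such that $\Delta_\rho-A\ge0.0008\,A\,\eta(T)$ for all triangles with $a\le a_0$ and $R\le1$.

\emph{Step 3: choice of $f$.} Up to congruence, the triangles with $a\ge a_0$ and $R\le1$ form a compact family. On its closed subset where $\Delta_\rho\le A$ we have $\Delta_1>A$, by \eqref{strict} and \eqref{one}. Hence for a small $\tau>0$ the function $f=(1-\tau)f_1+\tau f_\rho$ satisfies $\Delta:=f(a)+f(b)-f(c)>A$ on the whole family. Using compactness for $a\ge a_0$, and Step 2 with \eqref{one} for $a\le a_0$, we find $c_1>0$ such that $\Delta-A\ge c_1A\,\eta(T)$ whenever $R\le1$. This proves the lemma for $R\ge1/8$.

Let $R<1/8$. Heron's formula and $abc=4RA$ give
\[
16A^2\le(a+b-c)\cdot3c\cdot2a\cdot2b=48RA\,(a+b-c).
\]
The function $f$ is subadditive and $f'\ge4/5$ on $[0,1]$. So $\Delta\ge\frac45(a+b-c)\ge A/4R$, and $\Delta-A\ge A/8R\ge\frac1{48}\df T$.
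\end{proof}

The next lemma is the place where the connectedness of $\Sigma$ is used.

\begin{lemma}\label{approx}
Let $N,\Sigma,E,E'$ be as in Proposition~\ref{key}, with $r=1$, and let $\theta>0$. There are a finite set $P$ with $|d_P-d_\Sigma|\le\theta$ on $N$ and a polygonal region $\Pi$ with $N\subset\Pi\subset B_2(N)$ and $\Per\Pi\le CE'$, such that $\Pi$ is a union of Delaunay triangles of $P$ of circumradius at most $1$, and
\[
\sum_{T\subset\Pi}\df T\le CE .
\]
\end{lemma}

\begin{proof}
The set $D=\overline{B_1(N)}$ is a body with $k$ boundary curves. If $\chi\le k$ is the Euler characteristic of $N$, Steiner's formula gives
\begin{equation}\label{steiner}
|D|=|N|+\Per N+\pi\chi,\qquad\Per D=\Per N+2\pi\chi .
\end{equation}
Every point of $D$ is within distance $1$ of $\Sigma\cup\partial D$. On $N$, the distance to this set equals $d_\Sigma$.

Steiner trees of finer and finer finite nets in $\Sigma$ are polygonal and have length at most $\Ho(\Sigma)$. By Go\l\k{a}b's theorem, each of their Hausdorff limits is a connected set containing $\Sigma$ and of no greater length, so it equals $\Sigma$. Take such a tree close to $\Sigma$. Let $P$ consist of the vertices of a fine subdivision of this tree and of a fine partition of $\partial D$, perturbed slightly into general position. Let $\Pi$ be bounded by the $k$ polygons inscribed in $\partial D$. Since $\partial D$ is $C^1$ and stays away from the tree, the sides of $\Pi$ are Gabriel edges.

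Below, $o(1)$ refers to refining this construction. We have $d_P\le1+o(1)$ on $\Pi$. After a homothety of ratio $1-o(1)$ we may assume that $d_P\le1$ on $\Pi$. The assertions on $d_P$ and $\Per\Pi$ then hold, because $E\ge2k$.

We claim that the circumcentre $o$ of a Delaunay triangle $T\subset\Pi$ lies in $\Pi$. Otherwise the segment from a generic interior point of $T$ to $o$ crosses a side $[pq]$ of $\Pi$. The crossing point is in the open circumdisc, while $p$ and $q$ are not. So the cap of the circumdisc cut off by the line $(pq)$, on the side opposite to $o$, lies in the disc with diameter $[pq]$. This cap contains a vertex of $T$ which is not on $(pq)$. That is impossible for a Gabriel edge. Hence $o\in\Pi$, and the circumradius of $T$ is $d_P(o)\le1$.

Let $G$ be a shortest connected graph with vertex set $P$ that contains the sides of $\Pi$, and let $\ell$ be its length. Joining each boundary polygon to the subdivided tree by a segment of length at most $2+o(1)$, we see that
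\begin{equation}\label{ell}
\ell\le\Ho(\Sigma)+\Per D+2k+o(1).
\end{equation}
Every other edge $[pq]$ of $G$ is also a Gabriel edge. Indeed, a third point $s$ in its diametral disc would allow us to replace it by one of the shorter edges $[ps]$, $[qs]$.

Call two triangles in $\Pi$ adjacent if they share a side which is not in $G$. A cycle of adjacent triangles would separate $P$ without meeting $G$, so the adjacency graph is a forest. Choose a root in each of its trees. For each triangle, add the values of $f$ at its three side lengths, taking the side shared with its parent, if any, with a minus sign. Since $f$ is nonnegative and nondecreasing, Lemma~\ref{triangle} shows that the result is at least $|T|+c_0\df T$.

Now sum over all triangles. Sides outside $G$ cancel, each edge of $G$ appears at most twice, and each side of $\Pi$ appears once. Since $f(t)\le t$,
\[
|\Pi|+c_0\sum_{T\subset\Pi}\df T\le2\ell-\Per\Pi .
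\]
By \eqref{steiner} and \eqref{ell}, $c_0\sum\df T\le2e(\Sigma)+\pi\chi+4k+o(1)\le2E$.
\end{proof}

\begin{lemma}\label{forms}
Let a polygonal region $\Pi$ be triangulated by triangles of circumradius at most $1$. For every $n\ge1$ there is a $1$-form $\omega_n$, vanishing outside $\Pi$, such that $|\omega_n-\Omega_n(w_T)|\le C_n\eta(T)$ on each triangle $T$. Moreover, $d\omega_n$ is a measure, and
\[
|d\omega_n|(\Int\Pi)\le C_n\sum_T\df T,\qquad|d\omega_n|(\partial\Pi)\le C_n\Per\Pi .
\]
\end{lemma}

\begin{proof}
Define a polynomial $q$ by $q(2-t-t^{-1})=\sum_{j=-n}^nt^j$. For $0<|\xi|\le2$ put
\[
F(\xi)=\xi\,(-\xi/\bar\xi)^n\,q(|\xi|^2).
\]
The function $F$ is odd and $|F(\xi)|\le C_n|\xi|$. For distinct $u,v\in\Sone$ and $0<R\le1$ we have
\begin{equation}\label{iso}
F(R(v-u))=R\,(v-u)(uv)^n\,q\Bigl(R^2\Bigl(2-\frac uv-\frac vu\Bigr)\Bigr),\qquad F(v-u)=v^{2n+1}-u^{2n+1}.
\end{equation}
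The second identity is the conservation law: the values of $F$ on the oriented sides of a triangle of circumradius $1$ add up to zero.

\emph{Step 1: construction.} Let $T$ have vertices $p_1,p_2,p_3$ in counterclockwise order. For complex numbers $b_1,b_2,b_3$ consider the Whitney form
\begin{equation}\label{whit}
\frac1{2|T|}\sum_{j=1}^3b_j\det(x-p_j,dx).
\end{equation}
On the oriented side opposite to $p_j$, its tangential component is constant and its integral is $b_j$. Its differential has constant density $\sum b_j/|T|$. Every constant form is of this type.

On each $T$ let $\omega_n$ be the Whitney form whose integral over an oriented side $\xi$ is $F(\xi)$. Since $F$ is odd, the tangential components agree across common sides. So $d\omega_n$ has no singular part in $\Int\Pi$, and its mass on $\partial\Pi$ is at most $C_n\Per\Pi$.

\emph{Step 2: comparison with a constant form.} Write $p_j=o+Ru_j$ with $|u_j|=1$. An alternating Laurent polynomial in $u_1,u_2,u_3$ is divisible by $V=\prod_{i<j}(u_i-u_j)$. It is therefore bounded by a constant times $|V|=4|T|/R^2$.

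Let $\omega_T$ be the differential of the complex-valued affine function on $\R^2$ that equals $Ru_j^{2n+1}$ at $p_j$. By Cramer's rule, its coefficients are alternating Laurent polynomials divided by $V$. Hence $|\omega_T|\le C_n$.

The difference $\omega_n-\omega_T$ is the form \eqref{whit} with $b_1=b(u_2,u_3)$, $b_2=b(u_3,u_1)$, $b_3=b(u_1,u_2)$, where
\[
b(u,v)=F(R(v-u))-R\,(v^{2n+1}-u^{2n+1}).
\]
By \eqref{iso}, this is a polynomial in $R$ that vanishes at $R=0$ and $R=1$. Its coefficients are antisymmetric Laurent polynomials in $u,v$. Thus the three sums $\sum b_j$, $\sum b_ju_j$ and $\sum b_j\bar u_j$ are alternating and divisible by $R(1-R)$. Each is bounded by
\[
C_nR(1-R)|V|=4C_n(1-R)|T|/R .
\]
The bound on the first sum gives $|d\omega_n|(\Int T)\le C_n\df T$. For $x\in T$ we have $x-p_j=(x-o)-Ru_j$ and $|x-o|\le R$. So the three bounds and \eqref{whit} give $|\omega_n-\omega_T|\le C_n(1-R)\le C_n\eta(T)$.

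\emph{Step 3: identification of $\omega_T$.} It remains to show that $|\omega_T-\Omega_n(w_T)|\le C_n\eta$, where $\eta=\eta(T)$. Both forms are bounded, so we may assume that $\eta$ is small. Then $R\ge1/2$.

Let $[p_1p_2]$ be the shortest side and write $u_{1,2}=ue^{\mp i\alpha}$ with $|\alpha|$ small. Then $w_T=u^2$ and $\alpha^2\le C\eta$. The other two sides have length at least $2-\eta$, so $|u_1+u_3|^2=4-|u_1-u_3|^2\le4\eta$. Hence
\begin{equation}\label{thin}
\alpha^2+|u_3+u|^2\le C\eta .
\end{equation}
The form $\omega_T-\Omega_n(w_T)$ is the differential of the affine function $\psi$ with $\psi(u_j)=g(u_j)$, where
\[
g(\zeta)=\zeta^{2n+1}-(n+1)u^{2n}\zeta+nu^{2n+2}\zeta^{-1}.
\]
The function $g$ has double zeros at $\pm u$. So $g(u_j)=O(\eta)$ for all $j$, and $g(u_1)-g(u_2)=O(|\alpha|^3)$. The derivatives of $\psi$ along the sides $[u_1u_2]$ and $[u_1u_3]$ are therefore $O(\eta)$. By \eqref{thin} these sides are nearly orthogonal, so $|d\psi|\le C_n\eta$.
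\end{proof}

\begin{lemma}\label{divcurl}
Let $\omega$ be a bounded, compactly supported complex $1$-form such that $d\omega$ is a finite measure. Write $\delta_y\omega=\omega(\cdot+y)-\omega$. Then
\[
\Bigl|\int\delta_y\omega\wedge\overline{\delta_y\omega}\Bigr|\le C|y|\,\|\omega\|_\infty\,|d\omega|(\R^2).
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $\omega$ is smooth. Cartan's formula gives $\delta_y\omega=d\varphi+\sigma$, where
\[
\varphi=\int_0^1(\iota_y\omega)(\cdot+ty)\,dt,\qquad\sigma=\int_0^1(\iota_y\,d\omega)(\cdot+ty)\,dt .
\]
By Stokes' theorem the integral equals $-\int\varphi\,\overline{\delta_y\,d\omega}+\int\sigma\wedge\overline{\delta_y\omega}$. It remains to note that $\|\varphi\|_\infty\le|y|\,\|\omega\|_\infty$ and $\|\sigma\|_1\le|y|\,|d\omega|(\R^2)$.
\end{proof}

For a triangulated region $\Pi$, let $\eta$ and $w$ denote the functions equal to $\eta(T)$ and $w_T$ on each triangle $T$, and to zero outside $\Pi$.

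\begin{lemma}\label{stripes}
For every $\eps\in(0,1)$ there is $K>1/\eps$ with the following property. Let $\Pi$ be a union of Delaunay triangles of $P$ of circumradius at most $1$. Suppose that $B_K(x)\subset\Pi$, $w_0=u^2\in\Sone$ and
\[
\int_{B_K(x)}\bigl(\eta+|w-w_0|^4\bigr)\le\frac1K .
\]
Then $|d_P-d_\Lambda|\le\eps/2$ in $B_{1/\eps}(x)$ for some family $\Lambda$ of lines orthogonal to $u$ at distance $2$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $P_j$ with $K\to\infty$, $x=0$ and $u$ vertical. Along a subsequence, $d_{P_j}\to d_Y$ locally uniformly for a closed set $Y$.

Every point $z$ of the plane is a limit of points of triangles $T_j$ with $\eta(T_j)\to0$ and $w_{T_j}\to w_0$. By \eqref{thin}, a subsequence of these triangles converges to a vertical segment of length $2$, and their circumdiscs converge to the disc with this diameter. Thus $z$ lies on a vertical segment of length $2$ whose ends are in $Y$ and whose open diametral disc misses $Y$.

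On a given vertical line, distinct segments of this kind have disjoint interiors, so they tile the line. Hence the line with abscissa $s$ meets $Y$ exactly at the heights $t(s)+2\Z$, for some $t(s)\in\R/2\Z$. The open unit discs centred on this line at the heights $t(s)+1+2\Z$ miss $Y$. For $|s-s'|<1$ it follows that
\[
\dist(t(s),t(s'))\le1-\sqrt{1-(s-s')^2}\le(s-s')^2 .
\]
So $t$ is constant, and $Y$ is a family of horizontal lines at distance $2$. This contradicts the choice of $P_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The statement is invariant under scaling, so let $r=1$. Take $P$ and $\Pi$ from Lemma~\ref{approx} with $\theta=\eps/2$, the corresponding functions $\eta$ and $w$, and the forms $\omega_n$ from Lemma~\ref{forms}. Since $\int\eta\le\sum\df T\le CE$, item 1 follows.

Apply Lemma~\ref{divcurl} to $\omega_1$, which is bounded and satisfies $|d\omega_1|(\R^2)\le CE'$. By item 1, replacing $\omega_1$ by $\Omega_1(w)=2w\,dz-w^2d\bar z$ changes the integral by at most $CE$. Therefore
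\[
\int\bigl(4|\delta_yw|^2-|\delta_y(w^2)|^2\bigr)\le C|y|E'+CE .
\]
For $|w|,|w'|\le1$ the parallelogram law gives
\[
4|w-w'|^2-|w^2-w'^2|^2=|w-w'|^2\bigl(4-|w+w'|^2\bigr)\ge|w-w'|^4 .
\]
This proves item 2.

Let $K$ be given by Lemma~\ref{stripes}. Fubini's theorem and item 2 yield
\[
\int_N\int_{B_K(x)}\bigl(\eta(z)+|w(z)-w(x)|^4\bigr)\,dz\,dx\le C_\eps E' .
\]
Also $|B_K(\partial N)|\le C_\eps E'$, by \eqref{tube} applied to each boundary curve. So outside a set of area $C_\eps E'$ we have $B_K(x)\subset N$, and Lemma~\ref{stripes} applies with $w_0=w(x)$. Since $|d_P-d_\Sigma|\le\eps/2$ on $N$, item 3 follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{limit}]
Choose $\eps_j\to0$ so slowly that $C_{\eps_j}r_j\to0$, and let $w_j$ be given by Proposition~\ref{key}. By item 2 and the Kolmogorov--Riesz criterion, a subsequence converges in $L^1$ to a function $w$, with $|w|=1$ on $U$. The estimate on differences passes to the limit. By item 1 the forms $\omega_n$ converge to $\Omega_n(w)$ in $L^1$, which gives the bound on $\mu_n[w]$.

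It remains to compare $w_j$ with the direction field. Suppose that $\Sigma_j$ is $(\eps_j,w_j(x))$-striped at $x\in U$, with lines $\Lambda$, and that $d_{\Sigma_j}(x)\ge\sqrt{\eps_j}\,r_j$. Let $p\in\Sigma_j$ be nearest to $x$. Then
\[
d_\Lambda(x)-d_\Lambda(p)\ge|x-p|-2\eps_jr_j\ge(1-2\sqrt{\eps_j})\,|x-p| .
\]
So the angle between $x-p$ and the normal to $\Lambda$ tends to zero uniformly. By item 3 and \eqref{tube}, the remaining points of $U$ form a set whose area tends to zero. Hence $(\nabla d_{\Sigma_j})^2-w_j\to0$ in $L^1(U)$.
\end{proof}

The last lemma joins parallel curves into a spiral at negligible cost.

\begin{lemma}\label{spiral}
Let $\gamma$ be a simple closed $C^{1,1}$ curve, parametrized by arclength, with a continuous unit normal $\nu$. Suppose that the segments $\{\gamma(s)+t\nu(s):0\le t<a\}$ are pairwise disjoint, and let $Z$ be the closure of their union. Let $r=a/2m$ with $m$ a large integer. Then there is a set $\Sigma\subset Z$, admissible for $Z$, with
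\[
\Ho(\Sigma)\le|Z|/2r+O\bigl(\sqrt r\log(1/r)\bigr).
\]
Outside the normals with $0\le s\le\sqrt r$ it consists of the curves $t=t_i:=(2i-1)r$, $1\le i\le m$. The implied constant depends only on bounds for $a$ and for the curvature $\kappa$ of $\gamma$.
\end{lemma}

\begin{proof}
In the coordinates $(s,t)$ the metric is $J^2ds^2+dt^2$, where $J=1-t\kappa(s)$. Since the normals are disjoint, $\kappa\le1/a$ almost everywhere, so $J\ge1-t/a$. As $J$ is affine in $t$, the curves $t=t_i$ have total length exactly $|Z|/2r$.

For $1\le i<m$, replace the arc $t=t_i$, $0\le s\le\sqrt r$, by the arc $t=t_i+2\sqrt r\,s$, which leads to the next curve. Then restore the deleted arc of the curve $t=t_1$; its length is $O(\sqrt r)$. The resulting set is connected. Its intersection with each normal segment is $r$-dense in that segment, so the set is admissible.

On the $i$-th new arc we have $J\ge1-t_{i+1}/a\ge r(m-i)/a$. The length element there is
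\[
\sqrt{J^2+4r}\le J+\frac{2r}J\le J(s,t_i)+2r\|\kappa\|_\infty+\frac{2a}{m-i}.
\]
Integrating over $0\le s\le\sqrt r$ and summing over $i$, we find that the total added length is $O(\sqrt r\log m)$.
\end{proof}

\end{document}
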